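\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of Selberg's local-in-time estimate\\ for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selberg proved a local-in-time estimate for the inhomogeneous wave equation in a general class of Banach spaces whose norms depend only on the size of the space-time Fourier transform. We give a short, self-contained proof of the full theorem, with the same decay rate for the constant. We cut off the low-modulation part of the source sharply in time and convolve it with a truncated fundamental solution. The main estimate then reduces to the bound on the Fourier transform of an interval.
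\end{abstract}

\section{The theorem}

Consider the Cauchy problem on $\R^{1+n}$
\begin{equation}\label{cp}
\square u=F,\qquad u[0]=(f,g),
\end{equation}
where $\square=-\partial_t^2+\Delta$ and $u[t]=(u(t),\partial_tu(t))$. Put
\[
\jap\xi=(1+|\xi|^2)^{1/2},\qquad q=\tau^2-|\xi|^2,\qquad
p=(1+\tau^2+|\xi|^2)^{1/2},\qquad m=(1+q^2/p^2)^{1/2}.
\]
In the notation of \cite{S}, these are the symbols of $\Lambda$, $\square$, $\Lambda_+$ and $\Lambda_-$. We call $m$ the modulation.

Let $s\in\R$, and let $X$ be a Banach space of tempered distributions on $\R^{1+n}$ such that, for some $\theta>\frac12$ and $\gamma<2$:
\begin{itemize}
\item[(i)] $\|\jap\xi^{s-1}p\,m^\theta\,\wh u\|_{L^2}\lesssim\|u\|_X$, that is, $X$ embeds in the wave-Sobolev space $\mathcal H^{s,\theta}$;
\item[(ii)] $|\wh u|\le|\wh v|$ implies $\|u\|_X\le\|v\|_X$;
\item[(iii)] $\|u\|_X\lesssim\|\jap\xi^{s-1}p\,m^\gamma\,\wh u\|_{L^2_\xi L^\infty_\tau}$.
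\end{itemize}
As in \cite{S}, (ii) and (iii) include the assertion that $u\in X$ when the right side is finite. Set
\[
\|u\|_{X_T}=\inf\{\|v\|_X:\ v=u\text{ on }[0,T]\times\R^n\},
\]
and let $Y^\varepsilon=\Lambda_+\Lambda_-^{1-\varepsilon}X$, with norm $\|F\|_{Y^\varepsilon}=\|\Lambda_+^{-1}\Lambda_-^{\varepsilon-1}F\|_X$.

The following is Theorem~1 of \cite{S}. Parts (A) and (B) are the refinements stated in Remarks (3) and (2) after it.

\begin{theorem}[Selberg]
Let $\varepsilon\ge0$, $(f,g)\in H^s\times H^{s-1}$ and $F\in Y^\varepsilon$. Then \eqref{cp} has a unique solution $u\in C(\R,H^s)\cap C^1(\R,H^{s-1})$, and
\begin{equation}\label{main}
\|u\|_{X_T}\le C\|(f,g)\|_{H^s\times H^{s-1}}+C_{T,\varepsilon}\|F\|_{Y^\varepsilon},
\qquad 0<T<1.
\end{equation}
If $\varepsilon>0$, then $C_{T,\varepsilon}\to0$ as $T\to0$. Moreover:
\begin{itemize}
\item[\rm(A)] For any $\alpha\in[0,1]$ one can take
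\[
C_{T,\varepsilon}=C\,T^{\min\{\alpha\varepsilon,\;2-\gamma-\alpha\beta\}},
\qquad \beta=\tfrac12+\max\{0,1-\theta-\varepsilon\},
\]
with $C$ independent of $T$, $\alpha$ and $\varepsilon$.
\item[\rm(B)] For each $T>0$ there is a linear operator $W_T$, bounded from $Y^\varepsilon$ to $X$ for all $\varepsilon\ge0$, such that $\square W_TF=F$ on $(0,T)\times\R^n$ and $(W_TF)[0]=0$. For $T<1$ its norm is at most $C_{T,\varepsilon}$.
\end{itemize}
\end{theorem}

\section{Previous work and what is new}

Estimates of this type go back to Bourgain \cite{B} and Kenig--Ponce--Vega \cite{KPV}. Klainerman and Machedon \cite{KM} proved the case $X=\mathcal H^{s,\theta}$, $\varepsilon=0$. The gain for small $T$ was suggested by Klainerman and Tataru \cite[Remark~1.8]{KT}, proved in \cite{S}, and applied to large-data problems in \cite{KS}.

The only earlier proof for general $X$ that I know of is Selberg's. Later accounts treat particular spaces; see \cite[Theorem~2.10]{GG}, \cite[Appendix~B]{GN} and \cite[Lemma~2.1]{MRS}. For first-order equations in $X^{s,b}$-type spaces there are short proofs by power series (\cite{GTV}, \cite[Lemma~2]{G}) and by a truncated kernel \cite[Lemma~3.1]{CKSTT}. These use the boundedness of time cutoffs on the spaces involved, which is not among the hypotheses (i)--(iii).

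Selberg splits $F$ into parts of low and high modulation. Nearly all the work lies in the low part, where he cuts off the \emph{solution} to $|t|\lesssim T$ \cite[Lemmas~3--6]{S}. He splits again at $|\xi|=T^{-\alpha}$, separates half-waves, and estimates two power series and a remainder. The region $|\tau|\gg|\xi|$ needs a further representation formula.

\medskip\noindent\textbf{What is new.}
We replace that whole analysis by Step~2 below. We multiply the low-modulation \emph{source} by $\one_{[0,T]}$ and convolve with one fixed kernel. A single pointwise inequality, \eqref{key}, then covers all $(\tau,\xi)$, with no series and no further decomposition. It also explains the restriction on $\gamma$: the kernel and the interval each supply one power of $m^{-1}$. As a by-product, Section~\ref{end} shows that \eqref{main} holds with $C_{T,\varepsilon}\to0$ also for $\gamma=2$, and not in general for $\gamma>2$. That section is not needed for the theorem.

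\medskip\noindent\textbf{What is borrowed.}
The modulation splitting, the division by $q$ in Step~1, and the free-wave bound in part (a) of the Lemma are as in \cite{S}. The idea of truncating the Duhamel kernel comes from the first-order argument in \cite{CKSTT}. Gaining a power of $T$ from a time cutoff is familiar in $X^{s,b}$ spaces \cite[\S2.6]{T}. No result from these sources is assumed.

\section{Proof of the theorem}

\subsection*{Preliminaries}

Replacing $X$ by $\Lambda^{s-1}X$, we may assume $s=1$. Write $E=H^1\times L^2$. Implicit constants do not depend on $T\in(0,1)$, $\alpha$ or $\varepsilon$. With $d=\bigl||\tau|-|\xi|\bigr|$, the symbols satisfy
\begin{equation}\label{sym}
(pm)^2=p^2+q^2,\qquad m\sim1+d,\qquad p\lesssim\jap\xi m .
\end{equation}
The second relation holds because $|q|/p=d\,(|\tau|+|\xi|)/p$ is at most $\sqrt2\,d$, and is at least $d/\sqrt2$ when $d\ge1$. The third follows from $p\le1+d+2|\xi|$.

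Since $\sup_\xi\int m^{-2\theta}d\tau<\infty$, Cauchy--Schwarz and (i) give $\|p\wh u\|_{L^2_\xi L^1_\tau}\lesssim\|u\|_X$. By Fourier inversion and dominated convergence,
\begin{equation}\label{trace}
X\subset C(\R,H^1)\cap C^1(\R,L^2),\qquad \|u[0]\|_E\lesssim\|u\|_X .
\end{equation}
Also $\gamma>1$. Otherwise $\wh u=\one_{|\xi|\le1}(pm)^{-1}$ would define an element of $X$ by (iii), which contradicts (i) because $\int m^{2\theta-2}d\tau=\infty$.

Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-2,2]$. With $D=\sqrt{-\Delta}$, define the free wave and the truncated fundamental solution by
\[
S(f,g)=\cos(tD)f+\frac{\sin(tD)}{D}g,\qquad
K(t,\xi)=-\one_{t\ge0}\,\chi(t)\,\frac{\sin(t|\xi|)}{|\xi|}.
\]
Let $\wh K(\tau,\xi)$ be the Fourier transform of $K$ in $t$.

\begin{lemma}
{\rm(a)} $\|\chi(t)S(f,g)\|_X\lesssim\|(f,g)\|_E$.\qquad
{\rm(b)} $|\wh K|\lesssim(pm)^{-1}$.
\end{lemma}

\begin{proof}
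Write $r=|\xi|$.

(a) The Fourier transform of $\chi S(f,g)$ is $a\wh f+b\wh g$, where $a$ and $b$ are the transforms in $t$ of $\chi\cos(tr)$ and $\chi\sin(tr)/r$. Both $a$ and $rb$ are linear combinations of $\wh\chi(\tau\pm r)$, so they are $O(m^{-3})$. For $r\le1$, three integrations by parts give $|b|\lesssim(1+|\tau|)^{-3}\lesssim m^{-3}$. Hence $|a|+\jap\xi|b|\lesssim m^{-3}$ for all $\xi$. Since $pm^\gamma\lesssim\jap\xi m^3$, we get $pm^\gamma|a\wh f+b\wh g|\lesssim\jap\xi|\wh f|+|\wh g|$. Now apply (iii).

(b) The functions $K$, $rK$ and $\partial_tK$ are bounded in $L^1_t$, uniformly in $r$. Thus $p|\wh K|\lesssim1$. Also
\[
-(\partial_t^2+r^2)K=\delta_0+\one_{t\ge0}\Bigl(2\chi'\cos(tr)+\chi''\,\frac{\sin(tr)}r\Bigr)
\]
is a measure of uniformly bounded total variation. Thus $|q\wh K|\lesssim1$. Finally, $pm\le p+|q|$.
\end{proof}

\subsection*{The argument}

Let $0<T<1$, $0\le\alpha\le1$ and $N=T^{-\alpha}$, so that $1\le N\le T^{-1}$. Split
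\[
F=F_1+F_2,\qquad \wh F_1=\one_{m\le2N}\,\wh F .
\]
By the definition of $Y^\varepsilon$, we have $\wh F=p\,m^{1-\varepsilon}\,\wh U$ with $\|U\|_X=\|F\|_{Y^\varepsilon}$.

\medskip\noindent\textbf{Step 1: high modulation.}
Where $m\ge2$, \eqref{sym} gives $|q|\ge pm/2$. So $\wh v=\wh F_2/q$ satisfies $|\wh v|\le2N^{-\varepsilon}|\wh U|$. By (ii),
\begin{equation}\label{high}
\square v=F_2,\qquad \|v\|_X\le2N^{-\varepsilon}\|F\|_{Y^\varepsilon}.
\end{equation}

\medskip\noindent\textbf{Step 2: low modulation.}
For each $\xi$, the set $\{\tau:m\le2N\}$ has measure $O(N)$. On this set $\wh F_1=m^{1-\theta-\varepsilon}\cdot pm^\theta\wh U$. So Cauchy--Schwarz and (i) give
\begin{equation}\label{cs}
\|\wh F_1\|_{L^2_\xi L^1_\tau}\lesssim N^{1/2}\|\wh F_1\|_{L^2}\lesssim N^\beta\|F\|_{Y^\varepsilon}.
\end{equation}
In particular $F_1\in L^2(\R^{1+n})$. Define $G$ and $w$ by
\[
G=\one_{[0,T]}(t)\,F_1,\qquad \wh w=\wh K\,\wh G .
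\]
The Fourier transform of $\one_{[0,T]}$ at $\sigma$ has modulus at most $\min\{T,2/|\sigma|\}\le3/(T^{-1}+|\sigma|)$. If $\wh F_1(\lambda,\xi)\ne0$, then by \eqref{sym}
\[
m(\tau,\xi)\lesssim m(\lambda,\xi)+|\tau-\lambda|\lesssim T^{-1}+|\tau-\lambda| .
\]
Using part (b) of the Lemma and $1<\gamma\le2$, we obtain
\begin{equation}\label{key}
pm^\gamma|\wh w|\lesssim m^{\gamma-1}|\wh G|
\lesssim\int\frac{|\wh F_1(\lambda,\xi)|\,d\lambda}{(T^{-1}+|\tau-\lambda|)^{2-\gamma}}
\le T^{2-\gamma}\int|\wh F_1(\lambda,\xi)|\,d\lambda .
\end{equation}
The right side does not depend on $\tau$. By (iii) and \eqref{cs},
\begin{equation}\label{low}
\|w\|_X\lesssim T^{2-\gamma}N^\beta\|F\|_{Y^\varepsilon}.
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
Since $F_1\in L^2$, the Duhamel integral
\[
z(t)=-\int_0^t\frac{\sin((t-t')D)}{D}\,F_1(t')\,dt'
\]
lies in $C(\R,H^1)\cap C^1(\R,L^2)$ and solves $\square z=F_1$, $z[0]=0$. By \eqref{trace} and \eqref{high},
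\[
u=S(f,g)+z+v-S(v[0])
\]
lies in the same class and solves \eqref{cp}. The solution is unique: the difference of two solutions, localized to a bounded set of frequencies $\xi$, solves a linear ODE in $L^2$ with bounded coefficients and zero data.

For each $\xi$, $w$ is the convolution in time of $K$ and $G$. Since $\chi(t-t')=1$ for $0\le t'\le t\le T$, we have $w=z$ on $[0,T]$. Hence $u=\chi S(f,g)+W_TF$ on $[0,T]$, where
\[
W_TF=w+v-\chi S(v[0]).
\]
The operator $W_T$ is linear and does not depend on $\varepsilon$. By part (a) of the Lemma and \eqref{trace}, $\|\chi S(v[0])\|_X\lesssim\|v\|_X$. So \eqref{high} and \eqref{low} give
\[
\|W_TF\|_X\lesssim\bigl(T^{\alpha\varepsilon}+T^{2-\gamma-\alpha\beta}\bigr)\|F\|_{Y^\varepsilon}.
\]
Together with part (a) of the Lemma, this proves \eqref{main}, (A), and (B) for $T<1$. Since $\beta<1$, the choice $\alpha=(2-\gamma)/2$ gives $C_{T,\varepsilon}\lesssim T^{\alpha\min\{\varepsilon,1\}}$, which tends to $0$ if $\varepsilon>0$.

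For (B) with $T\ge1$, take $N=1$ and $\chi=1$ on $[-2T,2T]$. The same steps apply, with constants that depend on $T$. \qed

\begin{remark}
The term $\chi S(v[0])$ cannot be dropped. The proof of Lemma~1 in the arXiv version of \cite{S} asserts that the high-modulation part has zero Cauchy data. But if $\wh F\ge0$ is a nonzero bump function supported where $q>0$ and $m$ is large, then $v(0,0)>0$. As Step~3 shows, the correction does not affect the estimate.
\end{remark}

\section{A by-product: the exact range of $\gamma$}\label{end}

\begin{proposition}
If {\rm(i)--(iii)} hold with $\theta>\frac12$ and $\gamma=2$, then \eqref{main} still holds, with $C_{T,\varepsilon}\to0$ as $T\to0$ for each $\varepsilon>0$. For each $\gamma>2$ there is a space satisfying {\rm(i)--(iii)} for which this fails for every $\varepsilon$.
\end{proposition}

\begin{proof}
Again take $s=1$. Let $\gamma=2$. The strict inequality $\gamma<2$ was used only in the final choice of $\alpha$, so \eqref{main} holds with a bounded constant (take $\alpha=0$).

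To get decay, let $L=\log(1/T)\ge1$ and $N=L^{1/3}$. Fix $\phi\in C_c^\infty((-1,2))$ with $\phi=1$ on $[0,1]$. In Step~2, replace $\one_{[0,T]}$ by
\[
\eta(t)=\frac1L\int_T^1\phi(t/\rho)\,\frac{d\rho}\rho,
\qquad\text{for which}\qquad
|\wh\eta(\sigma)|\le\frac1L\int_0^1|\wh\phi(\rho\sigma)|\,d\rho\lesssim\frac1{L(1+|\sigma|)} .
\]
We have $\eta=1$ on $[0,T]$, $\eta=0$ for $t\le-1$, and $\chi=1$ on $[0,2]$. Hence $\square w=F_1$ on $(0,T)$ as before. If $\wh F_1(\lambda,\xi)\neq0$, then $m(\tau,\xi)\lesssim N(1+|\tau-\lambda|)$. So \eqref{key} becomes
\[
pm^2|\wh w|\lesssim NL^{-1}\int|\wh F_1(\lambda,\xi)|\,d\lambda,
\]
and $\|w\|_X\lesssim N^2L^{-1}\|F\|_{Y^\varepsilon}$ by (iii) and \eqref{cs}. The function $w+v-\chi S((w+v)[0])$ solves \eqref{cp} on $(0,T)$ with zero data. Its norm in $X$ is $\lesssim(L^{-\varepsilon/3}+L^{-1/3})\|F\|_{Y^\varepsilon}$, which gives the decay.

Now let $\gamma>2$, and define $X$ by $\|u\|_X=\|pm^\gamma\wh u\|_{L^2_\xi L^\infty_\tau}$. Then (ii) and (iii) hold, and so does (i) with $\theta=1$. Since $|q|\le pm$ and $\sup_\xi\int m^{1-\gamma}d\tau<\infty$, the operator $\square$ maps $X$ boundedly into $C_b(\R,L^2)$. Take a Schwartz function $F$ with $F(0,\cdot)\ne0$; it lies in every $Y^\varepsilon$. Let $u$ solve \eqref{cp} with zero data. If $\tilde u\in X$ agrees with $u$ on $[0,T]$, then $\square\tilde u(0)=F(0)$ by continuity. Hence $\|u\|_{X_T}\gtrsim\|F(0)\|_{L^2}$ uniformly in $T$, and $C_{T,\varepsilon}$ cannot tend to $0$.
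\end{proof}

\end{document}
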